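# Threshold, Uniqueness, and Scaling of the Valleys of the Transient Duration in the Hénon Map

Claude

*Autonomous unpublished manuscript*

**Abstract**—The time needed to reach the stable fixed point of the Hénon map is studied as a function of the initial condition. The line beyond which the valleys of this function accumulate on the basin boundary is determined on the whole stability triangle. For every $0<b<1$, the accumulating valleys are shown to come from a single transversal heteroclinic orbit. This gives a uniform formula for the transient duration near the boundary.

A dynamical system can keep the same attractor while the way its trajectories approach that attractor changes completely. Such changes do not appear in a bifurcation diagram. They do appear in the transient duration, regarded as a function of the initial condition, whose shape reflects the arrangement of the invariant manifolds.

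Koronovskiĭ and Hramov [1] studied this function for the Hénon map $F$,

$$x_{n+1}=\lambda x_n(1-x_n)+by_n,\qquad y_{n+1}=x_n. \tag{1}$$

From computations at $b=0.1$ and a qualitative argument, they concluded that infinitely many valleys appear when the negative multiplier of the stable fixed point overtakes the positive one in modulus. They explained this by crossings of the strong stable manifold of that point with the unstable manifold of the saddle. The mechanism was pursued in [2, 3]. We know of no proof of it on the full parameter range, and of no count of the crossings. For small $b>0$, Hayes and Wolf [4] proved that the basin boundary is the stable manifold of the saddle, and they left the remaining values $0<b<1$ open.

Counting the crossings is delicate because the two manifolds can nearly coincide. As $b\to1$, map (1) approaches the central difference scheme for the logistic equation [5], whose separatrices split by an exponentially small amount [6]. Asymptotic methods treat such splittings near the integrable limit; see [7] for recent results that cover the area-preserving Hénon map.

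In this paper we prove the criterion of [1] and extend it to $b<0$. Our main result is that, for all $0<b<1$, the crossings form exactly one orbit and are always transversal. No small parameter or computation is used.

Map (1) has the fixed points $O=(0,0)$ and $P=(x^0,x^0)$, where $x^0=(\lambda+b-1)/\lambda$. The multipliers of $P$ are

$$\mu_{1,2}=\tfrac12\Big(2-2b-\lambda\mp\sqrt{(2-2b-\lambda)^2+4b}\Big),$$

and they lie inside the unit circle in the triangle

$$|b|<1,\qquad 1-b<\lambda<3(1-b). \tag{2}$$

We assume (2) throughout. For $b\ge0$, the point $O$ has the multipliers $\sigma=(\lambda+\sqrt{\lambda^2+4b})/2>1$ and $-b/\sigma$.

Let $B$ be the basin of $P$. The transient duration of $p\in B$ is

$$T_\varepsilon(p)=\min\{n\ge0:\ |F^n(p)-P|<\varepsilon\}.$$

Put $\rho=\max|\mu_i|$. The *valley set* $V$ consists of the points whose transients are shorter than usual at leading order:

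$$V=\Big\{p\in B:\ \limsup_{\varepsilon\to0}\frac{T_\varepsilon(p)}{\ln(1/\varepsilon)}<\frac1{\ln(1/\rho)}\Big\}.$$

For the logistic map ($b=0$), the minima of the duration are preimages of the fixed point, and there are infinitely many of them when $\lambda>2$ [1]. For $b\neq0$, we will see that $V$ is the strong stable manifold of $P$ if $|\mu_1|\ne|\mu_2|$, and that $V=\{P\}$ otherwise.

**Theorem 1.** *Let $b\ne0$. The set $V$ accumulates on $\partial B$ if and only if $\lambda>\lambda_c(b)$, where*

$$\lambda_c(b)=\begin{cases}2-2b,& b>0,\\ 2-2b+2\sqrt{-b},& b<0.\end{cases} \tag{3}$$

**Theorem 2.** *Let $0<b<1$ and $2-2b<\lambda<3-3b$. Then the unstable manifold $W^u(O)$ meets $V$ in exactly one orbit, and the intersection is transversal.*

**Theorem 3.** *Let $0<b<1$. Then $\partial B$ is the stable manifold $W^s(O)$. Let a $C^1$ curve $\gamma(s)$ cross $\partial B$ transversally at $s=0$, entering $B$ as $s$ increases.*

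*(a) If $\lambda\le2-2b$, then $\gamma(s)\notin V$ for small $s>0$, and*

$$T_\varepsilon(\gamma(s))=\frac{\ln(1/s)}{\ln\sigma}+\frac{\ln(1/\varepsilon)}{\ln(1/\mu_2)}+O(1). \tag{4}$$

*(b) If $\lambda>2-2b$, the small $s>0$ with $\gamma(s)\in V$ form a single sequence $s_n$, and $\sigma^ns_n$ has a finite positive limit. These crossings are transversal. With $d(s)=\min_n|s-s_n|$,*

$$T_\varepsilon(\gamma(s))=\frac{\ln(1/s)}{\ln\sigma}+\max\left\{\frac{\ln\big(d(s)/(s\varepsilon)\big)}{\ln(1/|\mu_1|)},\ \frac{\ln(1/\varepsilon)}{\ln(1/\mu_2)}\right\}+O(1). \tag{5}$$

*For fixed $\lambda$, $b$ and $\gamma$, the remainders are bounded uniformly for all small $s>0$ and $\varepsilon>0$.*

We begin by relating the duration to a single function on the basin. We use Hartman's theorem [8]: a $C^2$ diffeomorphism of the plane is $C^1$ conjugate to its linear part near a hyperbolic sink or saddle. For $b\neq0$, the conjugacy at $P$ extends by iteration to a $C^1$ diffeomorphism $h:B\to\mathbb R^2$ with $h\circ F=Mh$ and $Dh(P)=I$, where $M=DF(P)$. Hence

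$$|F^n(p)-P|\asymp|M^nh(p)|$$

for $n\geq0$ and $p$ in a compact subset of $B$. Here $\asymp$ means that the ratio lies between two positive constants. If $|\mu_1|=|\mu_2|$, then $|M^nv|^{1/n}\to\rho$ for all $v\neq0$, so $V=\{P\}$.

Otherwise the multipliers are real. Denote them by $\alpha$ and $\beta$, with $|\beta|<|\alpha|$. Put $z_n=\lambda(x^0-x_n)$, where $x_{-1}=y_0$. Then $P$ corresponds to $z=0$, the point $O$ corresponds to $z_*=\lambda x^0$, and (1) becomes

$$z_{n+1}=(\alpha+\beta)z_n-\alpha\beta z_{n-1}+z_n^2. \tag{6}$$

The combination $N_n=z_n-\beta z_{n-1}$ satisfies

$$N_{n+1}=\alpha N_n+z_n^2. \tag{7}$$

On $B$, define

$$\varphi(p)=\lim_{n\to\infty}\alpha^{-n}N_n=N_0+\sum_{j\ge0}\alpha^{-j-1}z_j^2. \tag{8}$$

The series converges because $z_j=O(\theta^j)$ for every $\theta>|\alpha|$. We have $\varphi\circ F=\alpha\varphi$. This is the Koenigs function, or slow Koopman eigenfunction, whose level sets are the isostables of [9, 10].

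**Lemma 1.** *For $b\neq0$ and $|\mu_1|\neq|\mu_2|$, we have $V=\{\varphi=0\}$, and $D\varphi$ does not vanish on $B$. Uniformly for small $\varepsilon$ and for $p$ in a compact subset of $B\setminus\{P\}$,*

$$T_\varepsilon(p)=\max\left\{\frac{\ln(|\varphi(p)|/\varepsilon)}{\ln(1/|\alpha|)},\ \frac{\ln(1/\varepsilon)}{\ln(1/|\beta|)}\right\}+O(1). \tag{9}$$

*Proof.* Write $N_0=L(p-P)$. The linear form $L$ satisfies $LM=\alpha L$, so (8) gives $\varphi=L\circ h$. Decomposing $h(p)$ along the eigenvectors of $M$, we obtain

$$|F^n(p)-P|\asymp\max\{|\varphi(p)||\alpha|^n,\ |\beta|^n\}$$

on the compact set. All the assertions follow. ∎

Series (8) also converges for complex solutions of (6) that tend to zero, including the case $\beta=0$. The pairs of parameters and initial points with this property form an open set, and the convergence is locally uniform on it. Thus $\varphi$ is holomorphic in the initial point and jointly continuous. For complex solutions we will need the implication

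$$\varphi=0,\quad\beta\ne0\quad\Longrightarrow\quad N_n=O(|\beta|^{2n}). \tag{10}$$

To verify it, start from $z_n=O(\theta^n)$ with $\theta^2<|\alpha|$. When $\varphi=0$, we have

$$N_n=-\sum_{j\ge0}\alpha^{-j-1}z_{n+j}^2=O(\theta^{2n}).$$

As long as $\theta^2\ge|\beta|$, the relation $z_n=\beta z_{n-1}+N_n$ lets us replace $\theta$ by $\theta^{3/2}$. After finitely many steps $\theta^2<|\beta|$. The same relation then gives $z_n=O(|\beta|^n)$, and (10) follows.

*Proof of Theorem 1.* The inequality $\lambda>\lambda_c(b)$ says exactly that the multipliers have different moduli and $\alpha<0$. For equal moduli $V=\{P\}$, so only the two signs of $\alpha$ remain to be considered.

Let $\alpha>0$. By (7), the sequence $\alpha^{-n}N_n$ is nondecreasing. Hence $V$ lies in the closed set of points for which $N_n\le0$ for all $n\geq0$. On this set $\sum_j\alpha^{-j-1}z_j^2\le-N_0$, so $z_j\to0$. The closure of $V$ therefore lies in $B$.

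Let $\alpha<0$, and suppose that $V$ does not accumulate on $\partial B$. Then $V$ is a closed subset of the plane homeomorphic to a line. By the Jordan curve theorem, its complement has two components, each with boundary $V$. One contains the connected set $\{\varphi>0\}$, and the other contains $\{\varphi<0\}$. Since $\varphi\circ F=\alpha\varphi$, the map $F$ exchanges the two components. This is impossible, because one of them contains the fixed point $O$. ∎

Let us now describe the global dynamics for $b>0$. The next lemma, together with the first assertion of Theorem 3, settles the question in the remarks closing Section 2 of [4], where $b=\delta^2$. The interval comparison in its proof is a standard device for delay equations; see [11].

**Lemma 2.** *Let $0<b<1$. Every forward orbit tends to $P$, tends to $O$, or has $x_n\to-\infty$. The orbits of the last kind fill an open set. The branch of $W^u(O)$ that leaves $O$ into the positive quadrant lies in $B$, and the other branch escapes. The first branch, $O$ and $P$ contain all orbits that are bounded in both time directions.*

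*Proof.* Write (1) as

$$x_{n+1}=bx_{n-1}+(1-b)g(x_n),\qquad g(x)=rx(1-x),\qquad r=\frac{\lambda}{1-b}\in(1,3). \tag{11}$$

Since $g\le3/4$, all terms from some index on are smaller than $4/5$. Consider only these terms, and exclude the orbit $O$. There are three cases.

Suppose that two consecutive terms are nonnegative. Then two later consecutive terms lie in $[\delta,4/5]$ for some $\delta>0$. For small $\delta$, this interval is invariant under $g$, so it contains all subsequent terms. By (11), the interval $I=[\liminf x_n,\limsup x_n]$ satisfies $I\subset g(I)$. The iterates of $g$ converge to $x^0$ uniformly on compact subsets of $(0,1)$. Hence $I=\{x^0\}$.

Suppose that two consecutive terms are nonpositive. Since $x_{n+1}\le bx_{n-1}+\lambda x_n$ and $b+\lambda>1$, we get $x_n\to-\infty$. Escape is thus equivalent to entering the open negative quadrant, which is an open condition.

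In the remaining case the signs alternate strictly. For $x_n<0$ we have $0<x_{n+1}<bx_{n-1}$, so the positive terms tend to zero. By (11), so do the negative ones.

The first two cases give the assertions on the branches of $W^u(O)$.

Finally, consider an orbit bounded in both directions. Its terms are at most $3/4$. If $x_n<0$, then $x_{n-1}>0$ and so $x_{n-2}<x_n/b$. Repeating this contradicts boundedness. Thus $0\le x_n\le3/4$, and $x_{n+1}\ge\lambda x_n/4$. If $x_n\not\to0$ as $n\to-\infty$, it follows that the whole orbit lies in some $[\delta,4/5]$. The interval argument, applied to $[\inf x_n,\sup x_n]$, then shows that the orbit is $P$. ∎

To count the crossings, we use Poincaré's parametrization of $W^u(O)$. For $b\geq0$, let

$$U(t)=z_*+\sum_{j\ge1}u_jt^j,\qquad u_1=-1,\qquad(\sigma^j-\lambda-b\sigma^{-j})u_j=\sum_{i=1}^{j-1}u_iu_{j-i}\quad(j\geq 2).$$

The factor multiplying $u_j$ is at least $\sigma^2-\sigma$. Hence the series converges near zero, locally uniformly in the parameters. The sequence

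$$z_n=U(\sigma^nt) \tag{12}$$

solves (6), and this identity continues $U$ to an entire function that depends continuously on the parameters.

For real $t$, let $\mathbf u(t)\in W^u(O)$ be the point with $(z_0,z_{-1})=(U(t),U(t/\sigma))$. For $b>0$, the branch lying in $B$ is $t>0$. Put $\Phi(t)=\varphi(\mathbf u(t))$, and extend $\Phi$ by (8) to all complex $t$ for which $z_n\to0$. Then $\Phi(\sigma t)=\alpha\Phi(t)$. Theorem 2 asserts that $\Phi$ has exactly one positive zero modulo multiplication by $\sigma$, and that this zero is simple.

Real zeros could in principle be born in pairs. We therefore count a suitable class of complex zeros, whose number cannot change, and compute that number for the logistic map. Complex extensions have been used to control real tangencies of Hénon maps in a different regime in [12, 13].

In the range of Theorem 2, write $\alpha=\mu_1=-k$ and $\beta=\mu_2=m$, so that $0<m<k<1$ and $b=mk$. Fix $k$, and let $m$ vary in $[0,k)$. With $\kappa=k-m$, equation (6) reads

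$$z_{n+1}=z_n(z_n-\kappa)+bz_{n-1}. \tag{13}$$

Here $0<\kappa<1-b$ and $z_*=1-b+\kappa=(1-m)(1+k)$. Introduce the level

$$\ell=\frac{k-m^2}{1+m}.$$

It satisfies $\kappa/2<\ell<1-m<z_*$, and $\ell<k(1-m)$ when $m>0$. Consequently,

$$m\ell+\ell^2<\ell,\qquad \ell-\ell^2/k>m\ell\qquad(m>0). \tag{14}$$

Both inequalities in (14) are equivalent to the stability condition $k<1$.

For $m>0$, call a complex zero $t\ne0$ of $\Phi$, and its orbit (12), *primary* if there is an integer $q$ such that

$$\operatorname{Re}z_n\ge\ell\quad(n\le q),\qquad\operatorname{Re}z_n\le\ell\quad(n>q). \tag{15}$$

For $m=0$, we have $\ell=k$ and $z_{n+1}=z_n(z_n-k)$. The two preimages of any number sum to $k$, so at most one of them has real part at least $k$. The larger preimages of $k$ form a real backward orbit increasing to $z_*$. We thus obtain the orbit

$$\dots>z_{q-2}>z_{q-1}>z_q=k,\qquad z_n=0\quad(n>q),$$

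and we declare it to be the only primary orbit for $m=0$, up to a shift. It gives a simple zero of $\Phi$. Indeed, $U'(0)\neq0$, no term equals the critical point $k/2$, and $\varphi$, which now depends on $z_0$ alone, has derivative $1$ at zero.

The key observation is that $N_n$ satisfies a homogeneous recurrence. By (7), $N_{n+1}+kN_n=z_n^2$. Subtract $m^2$ times the same identity at the preceding index, and use $z_n^2-m^2z_{n-1}^2=N_n(z_n+mz_{n-1})$. This gives

$$N_{n+1}=A_nN_n+km^2N_{n-1},\qquad A_n=(z_n-\ell)+m(z_{n-1}-\ell). \tag{16}$$

For $J_n=\operatorname{Re}(N_{n+1}\overline{N_n})$, it follows that

$$J_n=|N_n|^2\operatorname{Re}A_n+km^2J_{n-1}. \tag{17}$$

**Lemma 3.** *Let $m>0$. A primary orbit satisfies $|z_n|\le2$ and $J_n\ge0$ for all $n$. For any solution of (13), the inequality $J_n\ge0$ implies*

$$\operatorname{Re}z_{n+1}\le ma+a^2,\qquad m\operatorname{Re}z_{n-1}\ge a-a^2/k,\qquad\text{where }a=\operatorname{Re}z_n. \tag{18}$$

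*Proof.* A primary orbit is bounded. By (13), $R=\sup|z_n|$ satisfies $R^2\le(1+\kappa+b)R\le2R$.

As $n\to-\infty$, we have $N_n\to(1-m)z_*$, so $J_n>0$ for all sufficiently negative $n$. Since $\operatorname{Re}A_n\ge0$ for $n\le q$, equation (17) gives $J_n>0$ for all $n\le q$.

Since $\operatorname{Re}A_n\le0$ for $n\ge q+2$, the sequence $(km^2)^{-n}J_n$ is nonincreasing for $n\ge q+1$. It tends to zero, because $J_n=O(m^{4n})$ by (10) and $m^2<k$. So it is nonnegative.

Finally, $J_n\ge0$ implies

$$|N_{n+1}-kN_n|\le|N_{n+1}+kN_n|=|z_n|^2.$$

Hence $\operatorname{Re}N_{n+1}$ and $k\operatorname{Re}N_n$ are both at most $\frac12(\operatorname{Re}z_n^2+|z_n|^2)=a^2$. Substituting $N_{n+1}=z_{n+1}-mz_n$ and $N_n=z_n-mz_{n-1}$ gives (18). ∎

The next two lemmas show that zeros can neither leave nor enter the primary class.

**Lemma 4.** *Let $t_0$ be primary for $m_0\in[0,k)$. For $(t,m)$ close to $(t_0,m_0)$, the function $\Phi$ is defined and all its zeros are primary.*

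*Proof.* Let $m_0>0$. By (14) and (18), the equality $\operatorname{Re}z_n=\ell$ forces

$$\operatorname{Re}z_{n-1}>\ell>\operatorname{Re}z_{n+1}.$$

In view of (15), at most one term lies on the line $\operatorname{Re}z=\ell$. If one does, all earlier terms lie strictly to its right and all later terms strictly to its left. The same is true for $m_0=0$ by definition.

The two tails of nearby orbits remain uniformly close to $z_*>\ell$ and to $0<\ell$. The finitely many other strict inequalities persist. Hence (15) holds for nearby orbits, whichever way the exceptional term moves. For $m=m_0=0$, the simple zero $t_0$ has no other zeros nearby. ∎

**Lemma 5.** *Let $t_i$ be primary for $m_i>0$. If $m_i\to m\in[0,k)$ and $t_i\to t\ne0$, then $t$ is primary for $m$.*

*Proof.* The limit orbit (12) satisfies $|z_n|\le2$ and $J_n\ge0$ for all $n$. We first show that the indices $q_i$ in (15) are bounded. They are bounded below, since $z_n\to z_*>\ell$ as $n\to-\infty$.

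If they were unbounded above, we would have $\operatorname{Re}z_n\ge\ell$ for all $n$. The differences $e_n=z_n-z_*$ satisfy

$$e_{n+1}-be_{n-1}=(1-b+z_n)e_n.$$

With $I_n=\operatorname{Re}(e_{n+1}\overline{e_n})$, this would give

$$I_n-bI_{n-1}\ge(1-b+\ell)|e_n|^2.$$

Sum over $n\le j$; the sums converge because $e_n$ decays exponentially as $n\to-\infty$. Using $\sum_{n<j}I_n\le\sum_{n\le j}|e_n|^2$, we obtain

$$\ell\sum_{n\le j}|e_n|^2\le I_j.$$

The right-hand side is bounded, so $\sum|e_n|^2<\infty$. Then $I_j\to0$ as $j\to\infty$, and hence $e_n\equiv0$. This contradicts $t\neq0$. So the $q_i$ are bounded, and the limit orbit satisfies (15) for some $q$.

Let $m>0$. By (14), there is $\delta>0$ such that $ma+a^2\le\ell-\delta$ for $a\in[\ell-\delta,\ell]$. By (18), for $n\ge q+2$ at least one of $\operatorname{Re}z_{n-1}$ and $\operatorname{Re}z_n$ is at most $\ell-\delta$. Thus $\operatorname{Re}A_n\le-m\delta$, and (17) yields

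$$J_n+m\delta|N_n|^2\le km^2J_{n-1}.$$

Therefore $J_n\to0$, $N_n\to0$ and $z_n^2=N_{n+1}+kN_n\to0$. Now $\Phi$ is defined and continuous near $(t,m)$, so $\Phi(t)=0$ and $t$ is primary.

Let $m=0$. Then $J_n=|z_n|^2(\operatorname{Re}z_n-k)\geq0$, so every term either vanishes or has real part at least $k$. By (15), either $z_{q+1}=0$ or $z_{q+1}=k+i\eta$ with $\eta$ real. In the latter case $\operatorname{Re}z_{q+2}=-\eta^2<k$, so $z_{q+2}=0$.

In both cases the orbit reaches zero. Its last nonzero term is $k$, and all earlier terms have real part at least $k$. These conditions single out the primary orbit. ∎

*Proof of Theorem 2.* First we show that primary zeros are isolated, using Liouville's theorem as Ushiki did [5]. Fix $m>0$, and consider the primary points near which $\Phi$ vanishes identically. They form an open set by Lemma 4. This set is closed in $\mathbb C\setminus\{0\}$ by Lemma 5 and the identity theorem. If it were nonempty, every $t\neq0$ would be primary. Lemma 3 would then give $|U|\le2$ on $\mathbb C$, which is impossible for a nonconstant entire function.

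The primary zeros thus form a closed discrete subset of $\mathbb C\setminus\{0\}$. This subset and the multiplicities are invariant under $t\mapsto\sigma t$. Let $\nu(m)$ be the number of primary zeros in an annulus $r_0\le|t|<\sigma r_0$, counted with multiplicity. It is finite and independent of $r_0$.

Given $m_0\in[0,k)$, choose $r_0$ so that no primary zero lies on the boundary of the annulus. Surround the primary zeros inside it by small disjoint discs. For $m$ near $m_0$, the number of zeros in each disc is unchanged by Rouché's theorem. All these zeros are primary by Lemma 4, and the annulus contains no other primary zeros by Lemma 5. So $\nu$ is locally constant on $[0,k)$. Since $\nu(0)=1$, we conclude that

$$\nu(m)=1\qquad(0\le m<k).$$

It remains to show that, for $m>0$, every positive zero of $\Phi$ is primary. Let $t>0$, so that $z_n\to0$ by Lemma 2. Let $w=z_{q+1}$ be the first term below $\ell$. Since $A_n\ge0$ for $n\le q$, equation (16) gives $N_{q+1}>0$. As $w=mz_q+N_{q+1}$, we have $0<N_{q+1}<w<\ell$. From $z_{q+2}=mw+w^2-kN_{q+1}$ and (14), we get

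$$-\kappa^2/4\le w(w-\kappa)<z_{q+2}<mw+w^2<\ell.$$

Thus $z_{q+1}$ and $z_{q+2}$ lie in $[-c,\ell]$, where $c=\kappa^2/(4(1-b))$.

The convex function $z(z-\kappa)$ maps $[-c,\ell]$ into $[-(1-b)c,\,(1-b)\ell]$. Indeed, it is bounded below by $-\kappa^2/4=-(1-b)c$. At the right endpoint, $\ell(\ell-\kappa)<(1-b)\ell$ because $\ell<z_*$. At the left endpoint, the bounds $c<\kappa/4$ and $c<(1-b)/4$ give

$$c(c+\kappa)<\tfrac5{16}(1-b)\kappa<(1-b)\ell.$$

By (13), all later terms stay in $[-c,\ell]$. This proves (15).

The function $\Phi$ is real and continuous for $t>0$, and $\Phi(\sigma t)=-k\Phi(t)$. So it has a positive zero. Since $\nu=1$, this zero is simple and is unique modulo multiplication by $\sigma$. By Lemma 1, a simple zero is a transversal intersection with $V$. The branch $t<0$ escapes and does not meet $V$. ∎

It remains to carry this result from the unstable manifold to the basin boundary.

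*Proof of Theorem 3.* Let $\gamma$ cross $W^s(O)$ transversally at $s=0$. Then, for some $C\ne0$,

$$F^n\big(\gamma(\sigma^{-n}t)\big)\to\mathbf u(Ct)\qquad(n\to\infty) \tag{19}$$

in the $C^1$ sense on bounded intervals of $t$. To see this, replace $\gamma$ by a forward image lying in a Hartman chart at $O$. In this chart $F$ acts as $(\xi,\eta)\mapsto(\sigma\xi,-b\eta/\sigma)$, and after a rescaling $\mathbf u(t)=(t,0)$. Transversality gives $\xi(\gamma(s))=Cs+o(s)$ with $C\neq0$. This proves (19) for small $t$, and a fixed number of further iterations extends it to any bounded interval.

By Lemma 2 and (19), $\gamma(s)$ lies in $B$ for small $s$ with $Cs>0$, and it escapes for small $s$ with $Cs<0$. Hence $W^s(O)\subset\partial B$. The reverse inclusion holds because $B$ and the escaping set are open, and $W^s(O)$ is the rest of the plane. With the orientation of $\gamma$ chosen in the theorem, $C>0$.

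Fix $t_1>0$. Write a small $s>0$ as $s=\sigma^{-n}t$ with $t\in[t_1,\sigma t_1)$, so that $n=\ln(1/s)/\ln\sigma+O(1)$. By (19), the point $p=F^n(\gamma(s))$ lies in a fixed compact subset of $B\setminus\{P\}$. Since $P$ is stable, for small $\varepsilon$ the orbit cannot have entered the $\varepsilon$-neighborhood of $P$ before time $n$. Therefore

$$T_\varepsilon(\gamma(s))=n+T_\varepsilon(p). \tag{20}$$

If $\lambda=2-2b$, then $V=\{P\}$ and $M^2=\mu_2^2I$. So $|F^j(p)-P|\asymp\mu_2^j$, which gives (4).

If $\lambda<2-2b$, then $\alpha=\mu_2>0$. Along $W^u(O)$, the quantity $N_j$ tends to $(1-\beta)z_*>0$ as $j\to-\infty$, and $\alpha^{-j}N_j$ is nondecreasing. Hence $\Phi(t)>0$ for $t>0$. So $\varphi(p)\asymp1$, and (9) and (20) give (4).

If $\lambda>2-2b$, choose $t_1$ so that the unique zero of $\Phi(Ct)$ in $[t_1,\sigma t_1]$ is interior. This zero is simple by Theorem 2. By the $C^1$ convergence in (19), for large $n$ the function $\varphi(F^n(\gamma(\sigma^{-n}t)))$ has exactly one zero $t=\sigma^ns_n$ in this interval. That zero is simple and converges to the zero of $\Phi(Ct)$. Moreover,

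$$|\varphi(p)|\asymp|t-\sigma^ns_n|\asymp d(s)/s.$$

Substituting into (9) and (20) gives (5). ∎

Thus, the valleys accumulate on the basin boundary exactly when one multiplier is dominant and negative. For $b>0$ the threshold is the line $\mu_1=-\mu_2$ found in [1], while for $b<0$ it is the curve $\mu_1=\mu_2<0$.

For $0<b<1$, the heteroclinic orbit that generates the valleys undergoes no further bifurcation before period doubling. Each reduction of the distance to the boundary by the factor $\sigma$ reveals exactly one new valley. By (5), all these valleys have the same depth,

$$\left(\frac1{\ln(1/|\mu_1|)}-\frac1{\ln(1/\mu_2)}\right)\ln\frac1\varepsilon+O(1),$$

so infinitely many of them are present at every sufficiently small fixed $\varepsilon$. Formulas (4) and (5) do not resolve ripples of bounded depth, and we make no claim about the number of heteroclinic orbits for $b<0$.
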